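\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}
\newtheorem{question}{Question}
\newtheorem{definition}{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{Biclique partitions for products of complete graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
\noindent{\bf Abstract:}
Let $g(G,H)$ be the least number of products of two bicliques that partition $E(G)\times E(H)$. Leader, Mili\'cevi\'c and Tan introduced this quantity to study the Graham--Pollak problem for hypergraphs. We first show that, for every graph $G$, the limit of $g(G,K_n)/n$ equals the value of an inertia problem for integer matrices; the same holds with any finite set system in place of $G$. We then settle the three problems on $g$ posed by those authors. We prove that $g(K_3,K_n)=(9/5+o(1))n$, that $g(K_4,K_n)\le(69/29+o(1))n$, which disproves their conjectured value $12n/5$, and that $g(K_n,K_n)=(1/2+o(1))n^2$. More generally, the minimum for a product of $t$ copies of $K_n$ is $(2^{1-t}+o(1))n^t$.
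\end{quote}

\section{Introduction}
A \emph{biclique} is a complete bipartite graph, and we identify a graph with its edge set when convenient. By the Graham--Pollak theorem~\cite{GP}, a partition of $K_n$ into bicliques has at least $n-1$ members. The proof counts eigenvalues: a biclique has one negative eigenvalue, while $K_n$ has $n-1$.

Babai and Frankl~\cite{BF} asked what happens if each edge is only required to be covered an odd number of times. After work in \cite{RSV,B1,B2,LT}, this odd cover problem was solved by Huang, Yang and Chen~\cite{HYC}, both for complete graphs and for complete $3$-graphs. The answer is always within one of the bound given by the rank over $\mathbb F_2$.

For $4$-graphs, the known constructions of odd covers~\cite{LT} and of partitions~\cite{LMT} pass through products of two complete graphs. Let $g(G,H)$ be the least number of sets $B\times B'$, with $B$ and $B'$ bicliques, that partition $E(G)\times E(H)$, and put $g(n)=g(K_n,K_n)$. Multiplying two optimal partitions gives $g(K_m,K_n)\le(m-1)(n-1)$. Leader, Mili\'cevi\'c and Tan discovered that this is not optimal.

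\begin{theorem}[Leader, Mili\'cevi\'c and Tan~\cite{LMT}]\label{thm:LMT}
We have $\frac95(n-1)\le g(K_3,K_n)\le 2(n-1)$, $g(K_4,K_6)\le14$, and
\[
 \tfrac12(n-1)^2\le g(n)\le\left(\tfrac{14}{15}+o(1)\right)n^2 .
\]
\end{theorem}

The best published upper bounds come from a partition found recently by computer.

\begin{theorem}[Babu~\cite{Babu}]
We have $g(K_4,K_{17})\le44$. Hence $g(K_4,K_n)\le\frac{11}4n+O(1)$ and $g(n)\le(\frac{11}{12}+o(1))n^2$.
\end{theorem}

Three problems on $g$ were left open in \cite{LMT}. The asymptotic behaviour of $g(n)$ was raised again by Tan in \cite{Problems}.

\begin{question}[{\cite[Question 7]{LMT}}]\label{q:K3}
Can the constant $2$ in $g(K_3,K_n)\le2(n-1)$ be lowered, perhaps to $9/5$?
\end{question}

\begin{conjecture}[{\cite[Conjecture 9]{LMT}}]\label{conj:K4}
$g(K_4,K_n)=(12/5+o(1))n$.
\end{conjecture}

\begin{question}[{\cite[Question 14]{LMT}}]\label{q:gn}
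Is $g(n)=(4/5+o(1))n^2$?
\end{question}

Our first main result says that, for every problem of this kind, counting eigenvalues gives the asymptotic answer. Throughout, $E$ is a finite nonempty set and $\cF$ is a family of nonempty subsets of $E$ that contains all singletons. A \emph{block} is a set $B\times B'$ with $B\in\cF$ and $B'$ a biclique. Let $g(\cF,n)$ be the least number of blocks that partition $E\times E(K_n)$. If $\cF$ is the family of bicliques of a graph $G$, then $g(\cF,n)=g(G,K_n)$.

For a real symmetric matrix or quadratic form $Q$, let $i_+(Q)$ and $i_-(Q)$ be the numbers of positive and negative eigenvalues, and put $h(Q)=\max\{i_+(Q),i_-(Q)\}$.

\begin{definition}
An \emph{$\cF$-system of order $d$} is a family $(Q_B)_{B\in\cF}$ of symmetric $d\times d$ integer matrices such that
\[
 \sum_{B\ni e}Q_B=I_d\qquad\text{for every }e\in E .
\]
Its \emph{weight} is $\sum_Bh(Q_B)$. We write $\gamma(\cF)$ for the infimum of $\text{weight}/\text{order}$ over all $\cF$-systems.
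\end{definition}

\begin{theorem}\label{thm:main}
For every $\cF$,
\[
 \gamma(\cF)\,n-|E|\le g(\cF,n)\le\gamma(\cF)\,n+o(n).
\]
\end{theorem}

The matrices in a system may have arbitrary diagonals and entries of any size and sign, yet they yield an exact partition. The proof has two ingredients. In Subsection~\ref{sub:signed} we turn a system into a polynomial identity whose terms are products of integral linear forms in disjoint sets of variables. In Subsection~\ref{sub:signs} we remove the signs and multiplicities from this identity. Vertices become words, a sign is recorded by the parity of the number of positions in which two words differ, and the uncovered edges are grouped using a perfect matching in a hypercube.

Our second main result answers Question~\ref{q:K3} affirmatively and disproves Conjecture~\ref{conj:K4}.

\begin{theorem}\label{thm:small}
\begin{enumerate}
\item[(a)] $g(K_3,K_n)=(9/5+o(1))n$.
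\item[(b)] If $\cF_0$ consists of the single edges and the $4$-cycles of $K_4$, then $g(\cF_0,n)=(12/5+o(1))n$.
\item[(c)] The limit $\lim_{n\to\infty}g(K_4,K_n)/n$ exists and lies between $11/5$ and $69/29<12/5$.
\end{enumerate}
\end{theorem}

The partitions of $E(K_4)\times E(K_n)$ constructed in \cite{LMT,Babu} use only members of $\cF_0$, so the conjectured constant is correct for that class. We note that \cite[Proposition 8]{LMT} states the bound $g(K_4,K_n)\ge\frac{12}5(n-1)$ without this restriction. The argument indicated there applies to $\cF_0$, and part (c) shows that the bound fails once paths with two edges are allowed. We do not determine the exact limit in (c).

Now let $g_t(n)$ be the least number of products of $t$ bicliques that partition $E(K_n)^t$, so that $g_2(n)=g(n)$. Our third main result determines $g_t(n)$ asymptotically. In particular, the answer to Question~\ref{q:gn} is negative.

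\begin{theorem}\label{thm:power}
For every fixed $t\ge2$, we have $g_t(n)=(2^{1-t}+o(1))n^t$. In particular, $g(n)=(1/2+o(1))n^2$.
\end{theorem}

Together with \cite[Proposition 1]{LMT}, this gives a partition of the complete $4$-graph on $n$ vertices into $(1/2+o(1))\binom n2$ complete $4$-partite $4$-graphs, where \cite{Babu} has the constant $11/12$. Since the parts of a complete $4$-partite $4$-graph need not respect a product structure, Theorem~\ref{thm:power} does not determine the optimal constant in that problem.

\section{Matrix systems}
This section contains the elementary facts about systems that we need. Both $i_+$ and $i_-$ are subadditive. Hence $h(Q+Q')\le h(Q)+h(Q')$, and clearly $h(cQ)\le h(Q)$ for real $c$.

A partition of $E$ into members of $\cF$ is a system of order $1$, with $Q_B=1$ on the parts and $Q_B=0$ elsewhere. The direct sum of systems is a system. In a direct sum $i_+$ and $i_-$ add separately, so its weight can be smaller than the sum of the weights. All our savings come from this fact.

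The lower bound in Theorem~\ref{thm:main} is the usual eigenvalue argument. We write $J$ for an all-one matrix.

\begin{lemma}\label{lem:lower}
$g(\cF,n)\ge\gamma(\cF)\,n-|E|$.
\end{lemma}

\begin{proof}
Take an optimal partition. For $B\in\cF$, let $A_B$ be the sum of the adjacency matrices of the bicliques $B'$ for which $B\times B'$ is used. Then $\sum_Bh(A_B)\le g(\cF,n)$, and $\sum_{B\ni e}A_B=J-I$ for every $e$. Put $Q_B=J-A_B$ if $B$ is a singleton, and $Q_B=-A_B$ otherwise. This is a system of order $n$ and weight at most $g(\cF,n)+|E|$.
\end{proof}

The next lemma is the matrix form of the weighted Graham--Pollak argument in \cite{LMT}. For $w:E\to\mathbb R$ and $B\subseteq E$, write $w(B)=\sum_{e\in B}w(e)$.

\begin{lemma}\label{lem:weights}
If $w(E)\ne0$, then every system of order $d$ satisfies $\sum_{B:\,w(B)\ne0}h(Q_B)\ge d$.
\end{lemma}

\begin{proof}
Apply $h$ to the identity $\sum_Bw(B)Q_B=w(E)I_d$.
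\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\subsection{From matrices to signed decompositions}\label{sub:signed}
For a vector $x$ of variables, let $e_2(x)=\sum_{i<j}x_ix_j$. If $x$ has $D$ entries, then $e_2(x)=\sum_{j=2}^Dx_j(x_1+\dots+x_{j-1})$ is a sum of $D-1$ products.

A \emph{signed decomposition of order $D$ and length $N$} is a list $(B_\alpha,\ell_\alpha,\ell'_\alpha)$, $\alpha\in[N]$, where $B_\alpha\in\cF$ and $\ell_\alpha,\ell'_\alpha$ are integral linear forms in $x=(x_1,\dots,x_D)$, such that
\begin{equation}\label{eq:signed}
 \sum_{\alpha:\,e\in B_\alpha}\ell_\alpha(x)\ell'_\alpha(x)=e_2(x)\qquad\text{for every }e\in E .
\end{equation}
It is \emph{disjoint} if, for each $\alpha$, no variable occurs in both $\ell_\alpha$ and $\ell'_\alpha$.

We use Meyer's theorem: an indefinite nondegenerate rational quadratic form in at least five variables has a nontrivial rational zero~\cite[Chapter IV]{Serre}.

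\begin{lemma}\label{lem:meyer}
A quadratic form $\phi$ with integer coefficients is a sum of at most $h(\phi)+2$ products of two integral linear forms.
\end{lemma}

\begin{proof}
Let $a=i_+(\phi)$ and $b=i_-(\phi)$. Over $\mathbb Q$, the form is an orthogonal sum of its radical, $u$ hyperbolic planes, and an anisotropic form of signature $(a-u,b-u)$. By Meyer's theorem, $\min\{a,b\}-u\le2$. So $\phi$ vanishes on a rational subspace $W$ of codimension $c=a+b-u\le h(\phi)+2$.

The integer points of $W$ form a direct summand of the integer lattice. Hence there are integral coordinates $z_1,z_2,\dots$ in which $W$ is given by $z_1=\dots=z_c=0$. Every monomial of $\phi$ in these coordinates contains one of $z_1,\dots,z_c$. Thus $\phi=\sum_{i\le c}z_i\ell_i$ with each $\ell_i$ integral.
\end{proof}

\begin{lemma}\label{lem:signed}
For every $\varepsilon>0$ there are disjoint signed decompositions of arbitrarily large order $D$ and length at most $(\gamma(\cF)+\varepsilon)D$.
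\end{lemma}

\begin{proof}
Take a system $(Q_B)$ of order $d$ and weight $W\le(\gamma(\cF)+\varepsilon/2)d$, and let $s$ and $q$ be large integers.

First we ignore disjointness. In the variables $x_{i,u}$, with $i\in[d]$ and $u\in[s]$, put
\[
 \phi_B=\sum_{i,j\in[d]}Q_B(i,j)\sum_{u<v}x_{i,u}x_{j,v}.
\]
The Hessian of $\phi_B$ is $Q_B\otimes(J-I_s)$, so $h(\phi_B)\le s\,h(Q_B)$. For every $e\in E$,
\[
 \sum_{B\ni e}\phi_B=\sum_{i=1}^d e_2(x_{i,1},\dots,x_{i,s})=e_2(x)-e_2(X_1,\dots,X_d),
 \qquad\text{where }X_i=\sum_ux_{i,u}.
\]
Expand each $\phi_B$ by Lemma~\ref{lem:meyer}, and attach to each singleton $\{e\}$ the $d-1$ products that make up $e_2(X_1,\dots,X_d)$. We obtain a signed decomposition $(B_\alpha,\ell_\alpha,\ell'_\alpha)$ of order $D_0=ds$ and length $N_0\le sW+2|\cF|+d|E|$.

Next take $q$ vectors $y_1,\dots,y_q$, each consisting of $D_0$ new variables. Let $Y=y_1+\dots+y_q$, and let $\sigma_u$ be the sum of the entries of $y_u$. Replace each $(B_\alpha,\ell_\alpha,\ell'_\alpha)$ by the $q$ triples
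\[
 \bigl(B_\alpha,\ \ell_\alpha(y_u),\ \ell'_\alpha(y_u-Y)\bigr),\qquad u\in[q].
\]
The first form involves only $y_u$, and the second does not involve $y_u$. Moreover,
\[
 \sum_u\ell_\alpha(y_u)\ell'_\alpha(y_u-Y)=\sum_u\ell_\alpha(y_u)\ell'_\alpha(y_u)-\ell_\alpha(Y)\ell'_\alpha(Y).
\]
So the products attached to sets containing a given $e$ add up to $\sum_ue_2(y_u)-e_2(Y)$. The polynomial $e_2$ in all $D_0q$ variables equals $\sum_ue_2(y_u)+e_2(\sigma_1,\dots,\sigma_q)$. It remains to attach $e_2(Y)+e_2(\sigma_1,\dots,\sigma_q)$ to each singleton, and this is a sum of fewer than $D_0+q$ products of forms in disjoint sets of variables.

The result is a disjoint signed decomposition of order $D=D_0q$ and length at most $qN_0+|E|(D_0+q)$. The ratio of this bound to $D$ tends to $W/d$ as $s,q\to\infty$.
\end{proof}

\subsection{From signed decompositions to partitions}\label{sub:signs}
The \emph{cube} on a finite set $T$ is the graph on the subsets of $T$ in which two sets are adjacent if they differ in one element. We write $S+c$ for $S\cup\{c\}$.

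\begin{lemma}\label{lem:cube}
Let $T_0$ be a finite set and $f=2^{|T_0|}$. Let $T$ be obtained from $T_0$ by adding new elements $c_0,c_1,\dots,c_f$. If $\cU$ is a family of subsets of $T_0$ with $\sum_{S\in\cU}(-1)^{|S|}=0$, then the cube on $T$ with $\cU$ deleted has a perfect matching.
\end{lemma}

\begin{proof}
Write $\cU=\{U_1,U'_1,\dots,U_r,U'_r\}$ with $|U_i|$ even and $|U'_i|$ odd, so that $r\le f$. For each $i$, take a path $U_i=W_0,W_1,\dots,W_l=U'_i$ in the cube on $T_0$. Its length $l$ is odd. Match $U_i+c_0$ with $U_i+c_0+c_i$, and $U'_i+c_0$ with $U'_i+c_0+c_i$. Also match consecutive vertices along each of the paths
\[
 W_0+c_i,\ \dots,\ W_l+c_i\qquad\text{and}\qquad W_1+c_0+c_i,\ \dots,\ W_{l-1}+c_0+c_i,
\]
both of which have an even number of vertices.

Different values of $i$ use different vertices. The vertices used, together with $\cU$, form a family that is closed under adding or removing $c_0$. Match all other vertices in the direction $c_0$.
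\end{proof}

\begin{lemma}\label{lem:partition}
If there is a disjoint signed decomposition of order $D$ and length $N$, then
\[
 \limsup_{n\to\infty}\frac{g(\cF,n)}n\le\frac{N+|E|}D .
\]
\end{lemma}

\begin{proof}
Write each $\ell_\alpha$ and each $\ell'_\alpha$ as a sum of \emph{terms} $\pm x_p$, where a coefficient $c$ gives $|c|$ terms with the sign of $c$. Terms of different forms are regarded as different. For a term $o$, let $p_o$ be the index of its variable. Choose pairwise disjoint sets $T_o$, one for each term, with $|T_o|=2$ if the sign of $o$ is positive and $|T_o|=1$ if it is negative. Thus the sign of $o$ is $(-1)^{|T_o|}$. Let $T_0$ consist of all the $T_o$ and one further element $*$, and let $T$ be as in Lemma~\ref{lem:cube}.

For a large integer $q$, consider the complete graph on $[D]\times[q]^T$. For $\eta,\eta'\in[q]^T$, let $\Delta(\eta,\eta')$ be the set of coordinates in which they differ. For $p,p'\in[D]$ and $S\subseteq T$, let $G(p,p',S)$ be the set of edges $\{(p,\eta),(p',\eta')\}$ with $\Delta(\eta,\eta')=S$. As $\{p,p'\}$ and $S$ vary, with $S\ne\emptyset$ when $p=p'$, these graphs partition the complete graph. We partition the sets $\{e\}\times G(p,p',S)$ using three kinds of blocks.

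\smallskip
\emph{Blocks of the first kind.} For a term $o$ and $\xi\in[q]^T$, let
\[
 V_o(\xi)=\{(p_o,\eta):\Delta(\eta,\xi)=T_o\}.
\]
For fixed $\xi$ these sets are pairwise disjoint. Let $K_{\alpha,\xi}$ be the biclique whose two parts are the union of the $V_o(\xi)$ over the terms $o$ of $\ell_\alpha$ and the union of the $V_{o'}(\xi)$ over the terms $o'$ of $\ell'_\alpha$. We use the blocks $B_\alpha\times K_{\alpha,\xi}$, of which there are at most $Nq^{|T|}$.

Fix a term $o$ of $\ell_\alpha$ and a term $o'$ of $\ell'_\alpha$. By disjointness, $p_o\ne p_{o'}$. Every edge between $V_o(\xi)$ and $V_{o'}(\xi)$ lies in $G(p_o,p_{o'},T_o\cup T_{o'})$. Conversely, an edge $\{(p_o,\eta),(p_{o'},\eta')\}$ of this graph arises for exactly one $\xi$, namely the word that agrees with $\eta'$ on $T_o$ and with $\eta$ elsewhere. The set $T_o\cup T_{o'}$ determines $\{o,o'\}$, and hence $\alpha$. So the blocks of the first kind are pairwise disjoint.

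For $e\in E$ and $p\ne p'$, let $\cU(e,p,p')$ be the family of all sets $T_o\cup T_{o'}$ as above with $e\in B_\alpha$ and $\{p_o,p_{o'}\}=\{p,p'\}$. The blocks of the first kind cover exactly the sets $\{e\}\times G(p,p',S)$ with $p\ne p'$ and $S\in\cU(e,p,p')$. Comparing the coefficients of $x_px_{p'}$ in \eqref{eq:signed} gives
\begin{equation}\label{eq:parity}
 \sum_{S\in\cU(e,p,p')}(-1)^{|S|}=1 .
\end{equation}

\smallskip
\emph{Blocks of the second kind.} The union of the graphs $G(p,p',\{*\})$ over all $p,p'$, including $p=p'$, consists of $q^{|T|-1}$ vertex-disjoint complete $q$-partite graphs. Each of them splits into $q-1$ bicliques. Multiplying these bicliques by the singletons of $E$ gives at most $|E|q^{|T|}$ blocks. They are disjoint from the blocks of the first kind, since no $T_o$ contains $*$.

\smallskip
\emph{Blocks of the third kind.} Fix $e$ and $\{p,p'\}$. We claim that the sets $S$ for which $\{e\}\times G(p,p',S)$ is still uncovered can be arranged in pairs $\{S,S+c\}$ with $c\notin S$. If $p\ne p'$, this follows from \eqref{eq:parity} and Lemma~\ref{lem:cube}, applied to $\cU(e,p,p')\cup\{\{*\}\}$. If $p=p'$, the sets in question are all $S$ other than $\emptyset$ and $\{*\}$, and we take $c=*$.

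In the graph $G(p,p',S)\cup G(p,p',S+c)$, adjacency does not depend on the coordinate $c$. Group the vertices with first entry $p$ or $p'$ into classes by ignoring this coordinate. There are at most $2q^{|T|-1}$ classes. Each class is independent, because $p\ne p'$ or $S\ne\emptyset$, and between two classes we have either all edges or none. Order the classes and join each to its later neighbours. This partitions the graph into at most $2q^{|T|-1}$ bicliques, which we multiply by $\{e\}$. The number of choices of $e$, $\{p,p'\}$ and $S$ does not depend on $q$.

\smallskip
Altogether,
\[
 g(\cF,Dq^{|T|})\le(N+|E|)q^{|T|}+O(q^{|T|-1})\qquad\text{as }q\to\infty .
\]
Since $g(\cF,n)$ is nondecreasing in $n$ and $(q+1)^{|T|}/q^{|T|}\to1$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bound is Lemma~\ref{lem:lower}. The upper bound follows from Lemmas~\ref{lem:signed} and~\ref{lem:partition}, on letting $D\to\infty$ and $\varepsilon\to0$.
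\end{proof}

\section{Proof of Theorem~\ref{thm:small}}
By Theorem~\ref{thm:main}, it suffices to estimate $\gamma$. In this section we identify a symmetric matrix $Q$ with the form $z^TQz$. Thus the square of an integral linear form is an integer matrix of rank at most one. The letters $i,j,k$ denote $1,2,3$ in some order.

Label the perfect matchings of $K_4$ as $M_k=\{e_k^+,e_k^-\}$, and let $C_k=M_i\cup M_j$ be the $4$-cycles. Any two edges from different matchings form a path with two edges, which we simply call a \emph{path}. The bicliques of $K_4$ are the $6$ edges, the $12$ paths, the $4$ stars with three edges and the $3$ cycles.

\subsection{The upper bounds}
The following lemma supplies the matrices for the cycles $C_k$. Its congruence condition is the matrix version of the observation in \cite{LMT} that three of the graphs in their construction form an odd cover of $K_n$.

\begin{lemma}\label{lem:triple}
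Let $N_1,N_2,N_3$ be positive semidefinite integer matrices of order $2a$ with $N_1+N_2+N_3\equiv I\pmod2$. Suppose that each $D_k=N_k-N_i-N_j$ is positive definite on some subspace $W_k$ of dimension $a$. Then there are a positive integer $\Lambda$ and symmetric integer matrices $Z_1,Z_2,Z_3$ with $h(Z_k)\le a$ and
\[
 Z_i+Z_j-\Lambda N_k=I .
\]
\end{lemma}

\begin{proof}
Let $\Lambda$ be large and odd, and put $Z_k=(I-\Lambda D_k)/2$. This is an integer matrix, and the identity holds because $D_i+D_j=-2N_k$. For large $\Lambda$, the form $Z_k$ is negative definite on $W_k$. Hence $Z_k=I+\Lambda N_j-Z_i$ is positive definite on $W_i$. So $i_+(Z_k)\le a$ and $i_-(Z_k)\le a$.
\end{proof}

\begin{proof}[Upper bounds in (a) and (b)]
Take $a=1$ and
\[
 N_1=z_1^2,\qquad N_2=z_2^2,\qquad N_3=2(z_1+z_2)^2 .
\]
Then $D_1(3,-2)=D_2(-2,3)=3$ and $D_3(1,1)=6$, so Lemma~\ref{lem:triple} applies.

For $K_4$, assign $Z_k$ to $C_k$ and $-\Lambda N_k$ to both edges of $M_k$. An edge of $M_k$ lies in $C_i$ and $C_j$, so this is an $\cF_0$-system of order $2$. Form its direct sum with the three partitions $\{C_k,\{e_k^+\},\{e_k^-\}\}$. In the resulting system of order $5$, each edge has one positive and one negative eigenvalue, and each cycle has $h\le2$. The weight is at most $6+6=12$.

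For $K_3$, restrict this system to a triangle of $K_4$. The triangle contains one edge of each $M_k$, and $C_k$ restricts to the path formed by the other two edges. The weight is at most $3+6=9$.
\end{proof}

\begin{proof}[Upper bound in (c)]
In the variables $z_1,\dots,z_4$, put
\[
 x_1=z_1+z_2,\quad y_1=z_1-z_2,\quad x_2=z_3+z_4,\quad y_2=z_3-z_4,\quad x_3=x_1+x_2,\quad y_3=y_1+y_2 .
\]
Then $I=\frac12(x_1^2+y_1^2+x_2^2+y_2^2)$. For $k\in\{1,2\}$ and signs $\sigma,\tau$, define
\begin{align*}
 R(\{e_k^\sigma,e_3^\tau\})&=\left(\frac{15x_k+\sigma y_k}2+\tau y_3\right)^2,\\
 R(\{e_k^\sigma\})&=2\left(\frac{3x_k-5\sigma y_k}2\right)^2,\qquad
 R(\{e_3^\tau\})=3(x_3-5\tau y_3)^2 .
\end{align*}
All the linear forms being squared are integral in $z$. So we have assigned a positive semidefinite integer matrix of rank one to each of the six edges and to each of the eight paths that meet $M_3$.

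Add the matrices $R(B)$ over all $B$ containing a given edge. For the edge $e_k^\sigma$ with $k\in\{1,2\}$, the two paths contribute $15\sigma x_ky_k$ and the edge contributes $-15\sigma x_ky_k$. For the edge $e_3^\tau$, the four paths contribute $30\tau x_3y_3$ and the edge contributes $-30\tau x_3y_3$. These mixed terms cancel, and the sum depends only on the matching $M_k$ that contains the edge. It equals
\begin{align*}
 N_k&=117x_k^2+13y_k^2+2y_3^2\qquad(k=1,2),\\
 N_3&=I+112(x_1^2+x_2^2)+3x_3^2+79y_3^2 .
\end{align*}
The coefficient vectors of $x_k$ and $y_k$ are congruent modulo $2$ for $k=1,2,3$. Hence, as matrices, $N_1\equiv N_2\equiv0$ and $N_3\equiv I\pmod2$. Furthermore,
\begin{align*}
 D_1&=\left(\tfrac92x_1^2-\tfrac{459}2x_2^2-3x_3^2\right)+\left(\tfrac{25}2y_1^2-\tfrac{27}2y_2^2-79y_3^2\right),\\
 D_3&=\left(3x_3^2-\tfrac92x_1^2-\tfrac92x_2^2\right)+\left(75y_3^2-\tfrac{25}2y_1^2-\tfrac{25}2y_2^2\right),
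\end{align*}
and $D_2$ is obtained from $D_1$ by exchanging the indices $1$ and $2$. Use $(x_1,x_2,y_1,y_2)$ as real coordinates. The form $D_1$ takes the values $3/2$ at $(1,0,0,0)$ and $95/2$ at $(0,0,7,-6)$. The form $D_3$ takes the values $3$ at $(1,1,0,0)$ and $275$ at $(0,0,1,1)$. No term involves both an $x$ and a $y$, so each $D_k$ is positive definite on a plane.

Thus Lemma~\ref{lem:triple} applies with $a=2$. Assigning $Z_k$ to $C_k$, and $-\Lambda R(B)$ to the six edges and the eight paths, gives a system of order $4$. We now take the direct sum of the following systems.
\begin{enumerate}
\item[(i)] Three copies of this system, with $M_1$, $M_2$ and $M_3$ in turn in the role of $M_3$. Each path meets two of the matchings, so it is used in two of the copies.
\item[(ii)] Three copies of each of the three partitions $\{C_k,\{e_k^+\},\{e_k^-\}\}$.
\item[(iii)] The eight partitions into paths
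$\{e_1^{\rho},e_2^{-\sigma}\}$, $\{e_2^{\sigma},e_3^{-\tau}\}$, $\{e_3^{\tau},e_1^{-\rho}\}$,
where $\rho,\sigma,\tau$ are signs. Each path lies in two of them.
\end{enumerate}
The following table gives upper bounds for $(i_+,i_-)$.
\[
\begin{array}{c|c|ccc}
 &\text{order}&\text{each edge}&\text{each path}&\text{each cycle}\\ \hline
\text{(i)}&12&(0,3)&(0,2)&(6,6)\\
\text{(ii)}&9&(3,0)&(0,0)&(3,0)\\
\text{(iii)}&8&(0,0)&(2,0)&(0,0)\\ \hline
\text{sum}&29&(3,3)&(2,2)&(9,6)
\end{array}
\]
The direct sum has order $29$ and weight at most $6\cdot3+12\cdot2+3\cdot9=69$.
\end{proof}

\subsection{The lower bounds}
The lower bound in (a) is part of Theorem~\ref{thm:LMT}. For (b) and (c), consider a system of order $d$ for $K_4$. Let $u_e,u_p,u_s,u_c$ be the sums of $h(Q_B)/d$ over the edges, paths, stars and cycles, respectively. We apply Lemma~\ref{lem:weights} to three functions $w$:
\begin{itemize}
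\item $w=1$ on one edge and $w=0$ elsewhere;
\item $w$ takes the values $1,1,-1$ on a triangle and $w=0$ elsewhere;
\item $w=1$ on $M_1\cup M_2$ and $w=-1$ on $M_3$.
\end{itemize}
Averaging each inequality over the permutations of the four vertices gives
\begin{align}
 \tfrac16u_e+\tfrac13u_p+\tfrac12u_s+\tfrac23u_c&\ge1,\label{eq:w1}\\
 \tfrac12u_e+\tfrac7{12}u_p+\tfrac14u_s+\tfrac13u_c&\ge1,\label{eq:w2}\\
 u_e+\tfrac13u_p+u_s+\tfrac13u_c&\ge1.\label{eq:w3}
\end{align}
Here each coefficient is the proportion of bicliques $B$ of the given type with $w(B)\ne0$.

For an $\cF_0$-system we have $u_p=u_s=0$. Then \eqref{eq:w1} and \eqref{eq:w2}, with multipliers $3/5$ and $9/5$, give $u_e+u_c\ge12/5$. In general, \eqref{eq:w1}, \eqref{eq:w2} and \eqref{eq:w3}, with multipliers $4/5$, $16/15$ and $1/3$, give $u_e+u_p+u_s+u_c\ge11/5$. This completes the proof of Theorem~\ref{thm:small}.\qed

\section{Proof of Theorem~\ref{thm:power}}
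The lower bound is proved as in the case $t=2$ of Theorem~\ref{thm:LMT}. A partition of $E(K_n)^t$ expresses $(J-I)^{\otimes t}$ as a sum of tensor products of $t$ adjacency matrices of bicliques. Each summand has $h=2^{t-1}$, while $(-1)^t$ is an eigenvalue of $(J-I)^{\otimes t}$ with multiplicity at least $(n-1)^t$. Hence $g_t(n)\ge2^{1-t}(n-1)^t$.

For the upper bound we need two lemmas. We identify a graph with the indicator function of its edge set, and write $K(X)$ for the complete graph on $X$. The first lemma shows that a difference of two cliques costs about as much as one clique.

\begin{lemma}\label{lem:difference}
If $X$ and $X'$ are disjoint sets of size $q^2$, then $K(X)-K(X')$ is an integer combination of at most $q^2+4q$ bicliques.
\end{lemma}

\begin{proof}
Write $X=\{x_{ab}\}$ and $X'=\{x'_{ab}\}$ with $a,b\in[q]$. Let $\Gamma$ be the sum of the bicliques with parts
\[
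 \{x_{ab},x'_{ab}\}\qquad\text{and}\qquad\{x_{cb}:c<a\}\cup\{x'_{cd}:c>a,\ d\ne b\},\qquad a,b\in[q].
\]
Then $\Gamma$ covers, once each, the pairs in $X$ with equal second indices, the pairs in $X'$ that differ in both indices, and the pairs $x_{ab}x'_{cd}$ with $a<c$. Let $H$ be the graph formed by the pairs of the last type. Let $P_2$ join the vertices of $X$ with different second indices, and let $P'_i$ join the vertices of $X'$ with different $i$th indices. Then
\[
 \Gamma=\bigl(K(X)-P_2\bigr)+\bigl(P'_1+P'_2-K(X')\bigr)+H .
\]
Each of $P_2$, $P'_1$, $P'_2$ and $H$ is a sum of $q-1$ bicliques.
\end{proof}

For $\alpha\in\Z_w^t$, where $\Z_w=\Z/w\Z$, define $\alpha^*\in\Z_w^t$ by $\alpha^*_i=\sum_{j>i}\alpha_j-\sum_{j<i}\alpha_j$. For $T\subseteq[t]$, let $\pi_T(\alpha)$ be the vector whose $i$th entry is $\alpha^*_i$ for $i\in T$ and $\alpha_i$ for $i\notin T$.

\begin{lemma}\label{lem:skew}
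The map $\pi_T$ is a bijection of $\Z_w^t$ if $|T|$ is even. Its image has $w^{t-1}$ elements if $|T|$ is odd.
\end{lemma}

\begin{proof}
The map is a homomorphism, and we may assume that $T=\{i_1<\dots<i_r\}$ is nonempty. An element $\alpha$ of the kernel vanishes outside $T$. For such a vector, $\alpha^*_{i_l}-\alpha^*_{i_{l+1}}=\alpha_{i_l}+\alpha_{i_{l+1}}$. So the entries of $\alpha$ on $T$ are $c,-c,c,\dots$ for some $c\in\Z_w$. The one remaining condition, $\alpha^*_{i_1}=0$, forces $c=0$ if $r$ is even and holds for every $c$ if $r$ is odd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:power}]
Let $w$ and $q$ be large, and put $s=q^2$ and $m=2ws$. Let $E=E(K_m)^{t-1}$, and let $\cF$ be the family of products of $t-1$ bicliques of $K_m$. We construct an $\cF$-system of order $2w$. It suffices to write $\one_E\otimes I_{2w}$ as a sum of terms $\one_B\otimes Q$, with $B\in\cF$ and $Q$ a symmetric integer matrix. Collecting the terms with the same $B$ then gives a system whose weight is at most the \emph{cost} $\sum h(Q)$ of the expression.

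Split $V(K_m)$ into $2w$ sets $X_{\delta,i}$ of size $s$, indexed by $(\delta,i)\in\Z_2\times\Z_w$. Use the same indices for the rows and columns of $I_{2w}$. For $j<t$, let $a^j_{\delta,i}=K(X_{\delta,i})$. Let $a^t_{\delta,i}$ be the diagonal matrix whose only nonzero entry is a $1$ in position $(\delta,i)$. Put $A^j_\delta=\sum_ia^j_{\delta,i}$, so that $A^t_0+A^t_1=I_{2w}$. Consider
\[
 \Sigma=\sum_{\delta}\ \sum_{\alpha\in\Z_w^t}\ \bigotimes_{j=1}^t\left(a^j_{\delta_j,\alpha_j}-a^j_{\delta_j+1,\alpha^*_j}\right),
\]
where $\delta$ runs over the two vectors $(0,0,\dots,0)$ and $(1,0,\dots,0)$ of $\Z_2^t$. In each summand, the last factor is a matrix with $h=1$, and Lemma~\ref{lem:difference} applies to the other factors. Hence $\Sigma$ has an expression of cost at most $2w^t(s+4q)^{t-1}$.

Expand $\Sigma$ according to the set $T$ of factors from which the second term is taken. If $|T|$ is even, then by Lemma~\ref{lem:skew} the sum over $\alpha$ is $\bigotimes_jA^j_{\delta_j+\one_T(j)}$. As $\delta$ takes its two values and $T$ runs over the even subsets of $[t]$, the vector $\delta+\one_T$ runs once over $\Z_2^t$. So these terms add up to $\bigotimes_j(A^j_0+A^j_1)$.

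If $|T|$ is odd, then by Lemma~\ref{lem:skew} the sum over $\alpha$ is an integer combination of $w^{t-1}$ tensor products of the $a^j_{\delta,i}$. Each of these has an expression of cost at most $s^{t-1}$. There are $2^t$ such pairs $(\delta,T)$. Therefore $\bigotimes_j(A^j_0+A^j_1)$ has an expression of cost at most
\[
 2w^t(s+4q)^{t-1}+2^tw^{t-1}s^{t-1}.
\]

What is still missing from $\one_E\otimes I_{2w}$ is $\one_{E'}\otimes I_{2w}$, where $E'$ consists of the tuples in which some edge joins two different sets $X_{\delta,i}$. These edges form a complete $2w$-partite graph, which splits into fewer than $2w$ bicliques. Classifying the tuples by the first such edge, we partition $E'$ into at most $2twm^{t-2}$ members of $\cF$. Each of them has cost $2w$. Dividing the total cost by the order $2w$, we obtain
\[
 \frac{\gamma(\cF)}{m^{t-1}}\le2^{1-t}\left(1+\frac4q\right)^{t-1}+\frac1w+\frac t{q^2}.
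\]

Finally, split $V(K_n)$ into $\lceil(n-1)/(m-1)\rceil$ consecutive groups of at most $m-1$ vertices, followed by one last vertex. Assign each edge to the group of its earlier end. The edges assigned to a group form a blow-up of a complete graph on at most $m$ vertices, in which all later vertices are copies of a single vertex. Blowing up a biclique gives a biclique. Doing this in each of the first $t-1$ factors and applying Theorem~\ref{thm:main}, we get
\[
 g_t(n)\le\left\lceil\frac{n-1}{m-1}\right\rceil^{t-1}g(\cF,n)=\left(\frac{\gamma(\cF)}{(m-1)^{t-1}}+o(1)\right)n^t .
\]
Letting $w,q\to\infty$ proves that $g_t(n)\le(2^{1-t}+o(1))n^t$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BF} L. Babai and P. Frankl, \emph{Linear Algebra Methods in Combinatorics}, preliminary version 2, University of Chicago, 1992.
\bibitem{Problems} R. Baber et al., A collection of open problems in celebration of Imre Leader's 60th birthday, arXiv:2310.18163.
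\bibitem{Babu} A. Babu, New bounds on the Graham--Pollak theorem for hypergraphs, arXiv:2607.15658.
\bibitem{B2} C. Buchanan, A. Clifton, E. Culver, P. Frankl, J. Nie, K. Ozeki, P. Rombach and M. Yin, On odd covers of cliques and disjoint unions, arXiv:2408.08598.
\bibitem{B1} C. Buchanan, A. Clifton, E. Culver, J. Nie, J. O'Neill, P. Rombach and M. Yin, Odd covers of graphs, \emph{J. Graph Theory} 104 (2023), 420--439.
\bibitem{GP} R. L. Graham and H. O. Pollak, On the addressing problem for loop switching, \emph{Bell System Tech. J.} 50 (1971), 2495--2519.
\bibitem{HYC} T. Huang, J. Yang and Y. Chen, Odd covers for complete graphs and complete 3-graphs, arXiv:2607.07448.
\bibitem{LMT} I. Leader, L. Mili\'cevi\'c and T. S. Tan, Decomposing the complete $r$-graph, \emph{J. Combin. Theory Ser. A} 154 (2018), 21--31. Numbering refers to arXiv:1701.08335.
\bibitem{LT} I. Leader and T. S. Tan, Odd covers of complete graphs and hypergraphs, arXiv:2408.05053.
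\bibitem{RSV} J. Radhakrishnan, P. Sen and S. Vishwanathan, Depth-3 arithmetic circuits for $S_n^2(X)$ and extensions of the Graham--Pollack theorem, arXiv:cs/0110031.
\bibitem{Serre} J.-P. Serre, \emph{A Course in Arithmetic}, Springer, 1973.
\end{thebibliography}

\end{document}
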